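\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimaff}{dim_{\mathsf{aff}}}
\DeclareMathOperator{\dimlyap}{dim_{\mathsf{Lyap}}}
\DeclareMathOperator{\dimh}{dim_{\mathsf{H}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}

\title{The sharp dimension gap for self-affine measures}
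\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morris and Sert proved that, for an irreducible affine iterated function system on $\R^d$ with affinity dimension less than $d$, a self-affine measure can attain the affinity dimension only if the maps are similitudes. We determine the size of the resulting gap. The affinity dimension exceeds the largest Lyapunov dimension of a Bernoulli measure by an amount which is comparable, locally uniformly, to $\delta^2$, where $\delta$ measures the distance from the systems of similitudes. The same holds for Markov measures of order $n$ precisely in the range $n=O(\delta^{-2})$. Without assuming irreducibility, we characterise the systems for which the gap vanishes. For Zariski dense systems we show that no hidden Markov measure attains a non-integer affinity dimension. This fails in dimension one, and the counterexample gives a Zariski dense planar system whose attractor carries a self-affine measure of full Hausdorff dimension.
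\end{abstract}
\maketitle

\section{Introduction}

Let $d,N\geq 2$ and let $T_ix=A_ix+v_i$, for $i=1,\ldots,N$, be invertible affine maps of $\R^d$. We call the tuple $\A=(A_1,\ldots,A_N)$ \emph{contracting} if every $A_i$ is a strict contraction for one and the same norm. In this case $(T_1,\ldots,T_N)$ is an \emph{affine iterated function system}. It has a unique nonempty compact \emph{attractor} $Z=\bigcup_iT_iZ$, and each probability vector determines a unique \emph{self-affine measure} $m=\sum_ip_i(T_i)_*m$. Self-affine measures are exact-dimensional \cite{Fe23}, and we write $\dim m$ for their dimension. For similitudes satisfying the open set condition, Hutchinson \cite{Hu81} showed that one of these measures has the same dimension as $Z$. This article is about how much dimension is lost when the maps are not similitudes.

Let $\sigma_1(A)\geq\cdots\geq\sigma_d(A)$ be the singular values of $A$. Put
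\[\varphi^s(A):=\sigma_1(A)\cdots\sigma_{\lfloor s\rfloor}(A)\,\sigma_{\lceil s\rceil}(A)^{s-\lfloor s\rfloor}\]
for $0\le s\le d$, and $\varphi^s(A):=|\det A|^{s/d}$ for $s>d$. For a word $\iii=i_1\cdots i_r$ we write $|\iii|=r$, $A_\iii=A_{i_1}\cdots A_{i_r}$, and similarly for other products. The corresponding cylinder in $\Sigma_N=\{1,\ldots,N\}^\N$ is denoted by $[\iii]$. The \emph{affinity dimension} $\dimaff\A$ is the value of $s$ at which $\sum_{|\iii|=r}\varphi^s(A_\iii)$ has exponential growth rate zero. If $\mu$ is a shift-invariant probability measure on $\Sigma_N$ with entropy $h(\mu)$, its \emph{Lyapunov dimension} $\dimlyap\mu$ is the zero of
\[s\mapsto h(\mu)+\Lambda^s(\mu),\qquad \Lambda^s(\mu):=\lim_{r\to\infty}\frac1r\sum_{|\iii|=r}\mu([\iii])\log\varphi^s(A_\iii).\]
The maximum of $\dimlyap\mu$ over all invariant measures is $\dimaff\A$, see \cite{Ka04}.

The self-affine measures are the images of the Bernoulli measures under the coding map $\Pi(x)=\lim_rT_{x_1}\cdots T_{x_r}0$. One always has $\dimh Z\le\dimaff\A$ \cite{Fa88}, and for ergodic $\mu$ the upper local dimension of $\Pi_*\mu$ is almost everywhere at most $\dimlyap\mu$ \cite{JPS07,Ro14}. When $\dimaff\A<d$ these bounds are typically attained. If every $\|A_i\|<\frac12$, they are equalities for almost all translations $(v_i)$, see \cite{Fa88,JPS07}. For Euclidean contractions satisfying the strong open set condition, with linear parts generating a Zariski dense subgroup of $\GL_d(\R)$, they are equalities for $Z$ and for every fully supported Bernoulli measure. This was proved by B\'ar\'any, Hochman and Rapaport in the plane \cite{BHR19}, and recently by Li, Pan and Zhang in all dimensions \cite{LPZ26}.

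Call $\A$ \emph{irreducible} if the $A_i$ have no common invariant subspace other than $\{0\}$ and $\R^d$, and \emph{conformal} if they are all similitudes for some inner product. Our starting point is the following converse to Hutchinson's theorem \cite[Theorem 4]{MS}.

\begin{theorem}[Morris--Sert]\label{th:ms}
Let $\K\subset\GL_d(\R)^N$ be a compact set of contracting, irreducible, non-conformal tuples with affinity dimension less than $d$. Then there is $\kappa>0$ such that $\dim m\le\dimaff\A-\kappa$ for every self-affine measure $m$ of every system with linear parts $\A\in\K$.
\end{theorem}

Earlier results of this kind were obtained by Morris for powers of the norm \cite{Mo18} and by B\'ar\'any, K\"aenm\"aki and Morris in the plane \cite{BKM20}. All of these results concern Bernoulli measures, and none estimates the size of the gap.

We measure the failure of conformality by
\[\delta(\A):=\inf_{X\in\GL_d(\R)}\ \max_{1\le i\le N}\ \log\frac{\sigma_1(XA_iX^{-1})}{\sigma_d(XA_iX^{-1})}.\]
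An invariant measure is \emph{Markov of order $n$} if the conditional law of each symbol, given the preceding symbols, depends only on the last $n$ of them. We assume neither ergodicity nor full support. The Markov measures of order $0$ are the Bernoulli measures. Define
\[\Delta_n(\A):=\dimaff\A-\sup\{\dimlyap\mu\colon\mu\text{ is Markov of order }n\}.\]
Our main result finds the order of magnitude of this gap, and the amount of memory needed to reduce it.

\begin{theorem}\label{th:main}
Let $\K\subset\GL_d(\R)^N$ be a compact set of contracting irreducible tuples with affinity dimension less than $d$.
\begin{enumerate}[(i)]
\item For every $\tau>0$ there is $C\geq1$ such that
\[C^{-1}\delta(\A)^2\le\Delta_n(\A)\le C\delta(\A)^2\]
for all $\A\in\K$ and all $n\geq0$ with $n\delta(\A)^2\le\tau$. The upper bound is achieved by the Bernoulli measure with weights proportional to $|\det A_i|^{s/d}$, where $s=\dimaff\A$.
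\item For every $\eta>0$ there is $\tau>0$ such that $\Delta_n(\A)\le\eta\,\delta(\A)^2$ for all $\A\in\K$ and all $n$ with $n\delta(\A)^2\geq\tau$.
\end{enumerate}
\end{theorem}

Here $\K$ may contain conformal tuples. If it contains none, then $\delta$ is bounded below on $\K$ by Lemma \ref{le:delta}. We then recover Theorem \ref{th:ms}, and extend it to Markov measures of each finite order. The case $n=0$, together with the dimension results quoted above, gives a stability version of the converse to Hutchinson's theorem.

\begin{corollary}
Let $\K$ be as in Theorem \ref{th:main}. There is $C\geq1$ such that every self-affine measure $m$ of every system with linear parts $\A\in\K$ satisfies
\[\delta(\A)\le C\,(\dimaff\A-\dim m)^{1/2}.\]
If the system consists of Euclidean contractions, satisfies the strong open set condition and has Zariski dense linear parts, then
\[C^{-1}\delta(\A)^2\le\dimh Z-\sup_m\dim m\le C\delta(\A)^2.\]
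\end{corollary}

Irreducibility cannot be dropped from Theorem \ref{th:main}, since $N$ copies of a single matrix always have $\Delta_0=0$. We can nevertheless say exactly when the gap vanishes. In a suitable basis any tuple is block upper triangular, with irreducible diagonal blocks $\A^{(1)},\ldots,\A^{(B)}$ of dimensions $d_1,\ldots,d_B$.

\begin{theorem}\label{th:red}
Let $\A\in\GL_d(\R)^N$ be contracting with $s:=\dimaff\A<d$. There is a Markov measure of finite order with Lyapunov dimension $s$ if and only if there are $s_b\in[0,d_b]$ such that
\begin{equation}\label{eq:moran}
\sum_{b=1}^Bs_b=s\qquad\text{and}\qquad\sum_{i=1}^N\prod_{b=1}^B\big|\det A_i^{(b)}\big|^{s_b/d_b}=1.
\end{equation}
For every solution of \eqref{eq:moran}, each block with $0<s_b<d_b$ is conformal. The ergodic Markov measures of Lyapunov dimension $s$ are exactly the Bernoulli measures whose weights are the $N$ summands in \eqref{eq:moran} for some solution.
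\end{theorem}

For Bernoulli measures, the possibility of an extension to reducible tuples was pointed out in \cite[\S5.1.2]{MS}, and the planar case is treated in \cite{BKM20}.

One might hope to replace the affinity dimension in Theorem \ref{th:ms} by $\dimh Z$. A natural test is to describe the same attractor by a redundant family of maps, that is, to consider measures
\begin{equation}\label{eq:words}
m=\sum_{\iii\in F}q_\iii\,(T_\iii)_*m,
\end{equation}
where $F$ is a finite set of nonempty words, possibly of different lengths, and $(q_\iii)$ is a probability vector. These measures are governed by \emph{hidden Markov measures}, which are the images of stationary finite-state Markov chains under symbol-by-symbol maps. The answer turns out to depend on whether the dimension is an integer.

\begin{theorem}\label{th:hidden}
\begin{enumerate}[(i)]
\item Let $\A$ be contracting and generate a Zariski dense subsemigroup of $\GL_d(\R)$. Suppose that $s:=\dimaff\A<d$ is not an integer. Then every hidden Markov measure has Lyapunov dimension less than $s$, and every measure of the form \eqref{eq:words} has $\dim m<s$.
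\item There is a planar system $(T_1,T_2,T_3)$, with Zariski dense linear parts and with the sets $T_iZ$ pairwise disjoint, for which a measure of the form \eqref{eq:words} satisfies $\dim m=\dimh Z=\dimaff\A=1$.
\end{enumerate}
\end{theorem}

In (ii) the measure is self-affine for the twelve maps $T_i$ and $T_iT_j$, whose attractor is again $Z$. So the hoped-for strengthening of Theorem \ref{th:ms} is false, even for Zariski dense systems.

Let us outline the proof of the lower bound in Theorem \ref{th:main}. A random product of about $\delta^{-2}$ of the matrices has distortion of order one. This scale is familiar from the perturbation theory of Lyapunov exponents, see for example \cite{BQu23,DS15}. If the lower bound failed along a sequence of tuples, we could group the symbols into blocks of this length and pass to a weak limit. The limit is a probability measure on matrices whose support is irreducible and non-conformal, and may be uncountable and unbounded. An entropy argument shows that the nearly optimal Markov measures converge to an equilibrium state which is still a Markov chain. Finally we prove that no such equilibrium state exists. This last step adapts the strategy of \cite{MS}, which rests on work of Bochi and Morris \cite{BM18} and of Benoist \cite{Be00}, to Markov chains on general alphabets. Since the proof uses compactness, the constants in Theorem \ref{th:main} are not explicit, and we obtain no rate in part (ii).

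Section \ref{se:tech} states the main technical theorem, and \S\ref{se:cond} deduces Theorem \ref{th:main} from it. Section \ref{se:alg} collects facts about algebraic groups, which are applied to Markov equilibrium states in \S\ref{se:rigid}. The technical theorem is proved in \S\ref{se:proof}. Theorems \ref{th:red} and \ref{th:hidden} are proved in \S\ref{se:red} and \S\ref{se:hidden}. Throughout, $a\asymp b$ means that each of $a,b$ is at most a constant times the other, and the positive constants $c,C$ may change from line to line.

\section{Relative pressure and the main technical theorem}\label{se:tech}

We shall normalise the determinants of our matrices and absorb them into a reference measure. Let $\SL_d^\pm$ be the group of real $d\times d$ matrices with determinant $\pm1$. Fix an orthogonal splitting $\R^d=V_1\oplus\cdots\oplus V_B$, and let $H$ be the group of block diagonal matrices all of whose blocks have determinant $\pm1$. The case $B>1$ is needed only for Theorem \ref{th:red}. A \emph{potential} is a function
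\[\Phi(g)=\prod_j\|\pi_j(g)\|^{\beta_j},\qquad g\in H,\]
where $\beta_j\geq0$ and the representations $\pi_j$ are the exterior powers of the diagonal blocks. Each factor is at least $1$. The function $\Phi$ is continuous, submultiplicative and bounded by a power of $\|g\|$. When $B=1$ we write
\[\Phi_\beta(g):=\prod_{j=1}^{d-1}\|g^{\wedge j}\|^{\beta_j}.\]
For $g\in\SL_d^\pm$ the sequence $\log\|g^{\wedge j}\|$, $0\le j\le d$, is concave and vanishes at both ends. Hence
\begin{equation}\label{eq:concave}
\|g^{\wedge j}\|\geq\|g\|^{1/(d-1)}\qquad(1\le j\le d-1).
\end{equation}
So if $\beta\neq0$, a semigroup on which $\Phi_\beta$ is bounded is itself bounded. Its closure is then a compact group, which preserves an inner product.

Let $\theta$ be a probability measure on $H$ with \emph{finite moments}, meaning that $\int\|g\|^q\,d\theta<\infty$ for all $q>0$. The \emph{pressure} of $\Phi$ is
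\[P(\theta,\Phi):=\lim_{r\to\infty}\frac1r\log\int\Phi\,d\theta^{*r}=\inf_{r\geq1}\frac1r\log\int\Phi\,d\theta^{*r}\geq0.\]
For a stationary probability measure $\nu$ on $H^\N$, let $\nu_r$ be the law of the first $r$ coordinates, and let $k_r(\nu)$ be the relative entropy of $\nu_r$ with respect to $\theta^{\otimes r}$. We use the following standard facts \cite{DE97}. Relative entropy does not increase under measurable maps, it is jointly lower semicontinuous for weak convergence, and
\begin{equation}\label{eq:entropy}
\int f\,d\nu_r\le k_r(\nu)+\log\int e^f\,d\theta^{\otimes r}\qquad(f\geq0).
\end{equation}
When the terms are finite, $k_{r+t}-k_r-k_t$ is the mutual information between the first $r$ coordinates and the next $t$. So $k(\nu):=\lim_rk_r(\nu)/r=\sup_rk_r(\nu)/r$ exists. If it is finite, we put
\[\Lambda(\Phi,\nu):=\lim_{r\to\infty}\frac1r\int\log\Phi(g_1\cdots g_r)\,d\nu,\qquad D(\nu):=P(\theta,\Phi)+k(\nu)-\Lambda(\Phi,\nu).\]
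The limit defining $\Lambda$ is also an infimum. The \emph{defect} $D(\nu)$ is non-negative by \eqref{eq:entropy}, and $\nu$ is an \emph{equilibrium state} if $D(\nu)=0$. We use the same definitions for any continuous submultiplicative function $\Psi$, with $1\le\Psi\le\Phi$, on a closed subgroup which carries $\theta$.

A \emph{weighted system} consists of a finite alphabet $E$, a strictly positive probability vector $(p_i)_{i\in E}$, and elements $g_i\in H$ which need not be distinct. Its \emph{law} $\theta$ is the image of $p$ under $i\mapsto g_i$. For an invariant measure $\mu$ on $E^\N$ we define $k_r(\mu)$, $k(\mu)$, $\Lambda(\Phi,\mu)$ and $D(\mu)$ as above, taking relative entropy with respect to $p^{\otimes r}$. Thus
\begin{equation}\label{eq:kh}
k(\mu)=-h(\mu)-\sum_{i\in E}\mu([i])\log p_i.
\end{equation}
Let $D_n$ be the infimum of $D(\mu)$ over Markov measures of order $n$.

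Finally, for a compactly supported $\theta$ on $\SL_d^\pm$, define $\eps(\theta)\geq0$ by requiring that $e^{\eps(\theta)^2}$ be the spectral radius of the operator
\[\mathcal L_\theta Q:=\int g^\top Qg\,d\theta(g)\]
on symmetric matrices. This spectral radius is at least $1$, because $\tr g^\top g\geq d$ on $\SL_d^\pm$.

\begin{theorem}\label{th:tech}
Let $\Theta$ be a weakly compact set of probability measures on $\SL_d^\pm$ whose supports are irreducible and lie in a common compact set. Let $\mathcal B\subset[0,\infty)^{d-1}\setminus\{0\}$ be compact. The following statements hold uniformly over weighted systems with law $\theta\in\Theta$ and potentials $\Phi_\beta$ with $\beta\in\mathcal B$, where $\eps=\eps(\theta)$.
\begin{enumerate}[(i)]
\item The Bernoulli measure $p^{\otimes\N}$ has defect at most $C\eps^2$.
\item For each $\tau>0$ there is $c>0$ such that $D_n\geq c\eps^2$ whenever $n\eps^2\le\tau$.
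\item For each $\eta>0$ there is $\tau>0$ such that $D_n\le\eta\eps^2$ whenever $n\eps^2\geq\tau$.
\end{enumerate}
\end{theorem}

In particular the constants do not depend on the size of the alphabet. All quantities in the theorem are unchanged by conjugating $\theta$, and the next lemma selects convenient coordinates. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{le:normal}
Each $\theta\in\Theta$ can be conjugated, by an element of a compact subset of $\GL_d(\R)$ depending only on $\Theta$, so that $\int g^\top g\,d\theta=e^{\eps^2}I$. After this normalisation we have, uniformly in $\theta$,
\begin{gather}
\int\|g^\top g-I\|^2\,d\theta\asymp\eps^2,\label{eq:var}\\
\int\|g\|_2^2\,d\theta^{*r}=de^{r\eps^2},\qquad\int\|g\|^q\,d\theta^{*r}\le C_qe^{C_qr\eps^2}\quad(q\geq2).\label{eq:mom}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\mathcal L_\theta$ preserves the cone of positive semidefinite matrices. It therefore has an eigenvector $Q\geq0$ of trace one with eigenvalue $e^{\eps^2}$. The kernel of $Q$ is invariant under $\supp\theta$, so $Q$ is definite. The set of all such pairs $(\theta,Q)$ is compact, and conjugation by $Q^{1/2}$ gives the normalisation.

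On a compact subset of $\SL_d^\pm$ we have
\begin{equation}\label{eq:trace}
\tr g^\top g-d=\sum_j\big(\sigma_j(g)^2-1-\log\sigma_j(g)^2\big)\asymp\|g^\top g-I\|^2.
\end{equation}
Integrating gives \eqref{eq:var}, since $\eps$ is bounded on $\Theta$. The identity in \eqref{eq:mom} follows from $\mathcal L_\theta^rI=e^{r\eps^2}I$. For a unit vector $v$ put $t=\|gv\|^2-1$, and integrate the inequality $(1+t)^{q/2}\le1+qt/2+C_qt^2$. By \eqref{eq:var} we get $\int\|gv\|^q\,d\theta\le1+C_q\eps^2$. Iterating this and summing over an orthonormal basis gives the remaining bound.
\end{proof}

\section{Proof of Theorem \ref{th:main} assuming Theorem \ref{th:tech}}\label{se:cond}

For $\A\in\K$ with $s=\dimaff\A$, define a weighted system and a potential by
\[g_i:=|\det A_i|^{-1/d}A_i,\qquad p_i:=R^{-1}|\det A_i|^{s/d},\qquad\beta_j:=\max\{0,1-|s-j|\},\]
where $R:=\sum_i|\det A_i|^{s/d}$. The affinity dimension is positive and continuous, see \cite{FS14} and \cite[\S3.3]{MS}. Hence the laws $\theta$ and the vectors $\beta$ range over sets $\Theta$ and $\mathcal B$ as in Theorem \ref{th:tech}, and the $p_i$ are bounded below.

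\begin{lemma}\label{le:delta}
We have $\eps(\theta)\asymp\delta(\A)$ on $\K$. The function $\A\mapsto\eps(\theta)$ is continuous and vanishes only at conformal tuples.
\end{lemma}

\begin{proof}
In the coordinates of Lemma \ref{le:normal} we have $\max_i\|g_i^\top g_i-I\|\le C\eps$. This shows that $\delta\le C\eps$, and that $\A$ is conformal if $\eps=0$. Continuity is that of the spectral radius.

For the reverse inequality let $\delta(\A)<\delta'\le\delta(\A)+1$. Choose a positive definite $X$ with $\tr X^2=1$ such that the matrices $h_i=Xg_iX^{-1}$ satisfy $\sigma_1(h_i)/\sigma_d(h_i)\le e^{\delta'}$. Then $Q=X^2$ satisfies $g_i^\top Qg_i\le CQ$ for all $i$. The pairs $(\A,Q)$ with $\A\in\K$, $Q\geq0$ and $\tr Q=1$ which satisfy these inequalities form a compact set, and irreducibility makes every such $Q$ definite. Hence the tuples $(h_i)$ lie in a compact set of irreducible tuples. Both $h_i^\top h_i$ and $h_ih_i^\top$ are $I+O(\delta')$, and $\tr h_i^\top h_i=d+O(\delta'^2)$ by \eqref{eq:trace}.

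Let $\mathcal LY=\sum_ip_ih_i^\top Yh_i$, and let $\mathcal L_0Y$ be the traceless part of $\mathcal LY$. Write a positive definite eigenvector of $\mathcal L$ for the eigenvalue $e^{\eps^2}$ as $I+Y$, with $\tr Y=0$. Taking traceless parts gives
\[(e^{\eps^2}-\mathcal L_0)Y=\mathcal L_0I=O(\delta').\]
If all the $h_i$ are orthogonal, then $\eps=0$ and $1-\mathcal L_0$ is invertible on traceless symmetric matrices. Indeed, a fixed point satisfies $h_i^\top Yh_i=Y$ for every $i$ by strict convexity of $\|\cdot\|_2$, so it is scalar by irreducibility, and hence zero. By compactness, $e^{\eps^2}-\mathcal L_0$ has a uniformly bounded inverse on that space whenever $\delta'$ is small enough. In that case $Y=O(\delta')$, and taking traces gives
\[de^{\eps^2}=\tr\mathcal LI+\tr\Big(Y\sum_ip_i(h_ih_i^\top-I)\Big)=d+O(\delta'^2).\]
Thus $\eps\le C\delta'$. The same bound is trivial when $\delta'$ is not small. Now let $\delta'$ decrease to $\delta(\A)$.
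\end{proof}

We have $\varphi^s(A_\iii)=R^{|\iii|}p_\iii\Phi_\beta(g_\iii)$, so $\log R+P(\theta,\Phi_\beta)=0$. By \eqref{eq:kh} it follows that $h(\mu)+\Lambda^s(\mu)=-D(\mu)$ for every invariant $\mu$. On $[0,d]$ the function $t\mapsto\Lambda^t(\mu)$ is piecewise affine, and its slopes are the mean Lyapunov exponents of $\mu$. These lie in a compact subset of $(-\infty,0)$ depending only on $\K$. Indeed, by compactness the norms $\|A_i^{-1}\|$ are bounded, and there is one $r$ such that $\|A_\iii\|\le\frac12$ for all $\A\in\K$ and $|\iii|=r$. Therefore
\[\dimaff\A-\dimlyap\mu\asymp D(\mu)\]
uniformly in $\A$ and $\mu$. Theorem \ref{th:main} now follows from Theorem \ref{th:tech} and Lemma \ref{le:delta}.\qed

\section{Facts about reductive groups}\label{se:alg}

We refer to \cite{BQ16} and \cite[\S4]{MS} for the following background. Let $\Gamma\subset\GL_d(\R)$ be a semigroup which acts completely reducibly. Its Zariski closure $G$ is a reductive group, and we write $\fg$ for its Lie algebra. The Zariski identity component $G^o$ has finite index. Each coset of $G^o$ is Zariski irreducible, is open in $G$, and meets $\Gamma$ in a Zariski dense subset. Algebraic representations of $G^o$ are completely reducible.

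There is a Cartan decomposition $G^o=K\exp(\fa)K$ with $K$ compact. Here $\fa=\fa_Z\oplus\fa_S$, where $\fa_Z$ is central and $\fa_S=\fa\cap[\fg,\fg]$. Let $\fa^+$ be a closed Weyl chamber and $\lambda\colon G^o\to\fa^+$ the Jordan projection. An irreducible representation $\pi$ of $G^o$ has a highest restricted weight $\chi\in\fa^*$, which is non-negative on $\fa^+\cap\fa_S$. The other weights are obtained from $\chi$ by subtracting sums of simple roots. Writing $\rho$ for the spectral radius, we have
\begin{equation}\label{eq:weight}
\log\rho(\pi(g))=\chi(\lambda(g))\qquad(g\in G^o).
\end{equation}

\begin{theorem}[Benoist]\label{th:benoist}
Let $S$ be a Zariski dense subsemigroup of $G^o$.
\begin{enumerate}[(i)]
\item The vectors $\lambda(xy)-\lambda(x)-\lambda(y)$, for $x,y\in S$, span $\fa_S$.
\item The smallest closed cone containing $\lambda(S)$ is convex.
\end{enumerate}
\end{theorem}

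For (i) see \cite{Be00} or \cite[Proposition 9.8]{BQ16}, and for (ii) see \cite{Be97}. Part (ii) is used only for Theorem \ref{th:hidden}. The next lemma is contained in \cite[\S5.3.5]{MS}, and we include a short proof.

\begin{lemma}\label{le:mult}
Let $\pi_j$ be finitely many irreducible representations of $G^o$ and let $\beta_j>0$. Suppose that $\prod_j\rho(\pi_j(\cdot))^{\beta_j}$ is multiplicative on a Zariski dense subsemigroup. Then $\|\pi_j(g)\|\asymp|\det\pi_j(g)|^{1/\dim\pi_j}$ on $G^o$ for every $j$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be the highest weights. By \eqref{eq:weight} and Theorem \ref{th:benoist}(i), $\sum_j\beta_j\chi_j$ vanishes on $\fa_S$. So each $\chi_j$ vanishes on $\fa^+\cap\fa_S$, and all weights of $\pi_j$ are non-positive there. Their sum, with multiplicities, is a trace and vanishes on $\fa_S$. Hence every weight vanishes on $\fa^+\cap\fa_S$, and so equals $\chi_j$. Thus $\exp\fa$ acts by scalars, and the Cartan decomposition gives the result.
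\end{proof}

\begin{lemma}\label{le:char}
Suppose that $\Gamma\subset H$ acts irreducibly on each $V_b$. Then every continuous homomorphism $\xi\colon G^o\to(0,\infty)$ which is invariant under conjugation by $G$ is trivial.
\end{lemma}

\begin{proof}
The differential $d\xi$ vanishes on $[\fg,\fg]$. Let $Y$ lie in the centre of $\fg$ and put $\bar Y=\sum_{h\in G/G^o}\Ad(h)Y$, which commutes with $G$. By Schur's lemma the minimal polynomial of $\bar Y|_{V_b}$ is irreducible over $\R$. So this map is semisimple and its eigenvalues have a common real part, which is zero because its trace is zero. Hence $\exp(\R\bar Y)$ has compact closure, and $0=d\xi(\bar Y)=[G:G^o]\,d\xi(Y)$. Thus $d\xi=0$. Since $G^o$ has finitely many connected components, $\xi$ is trivial.
\end{proof}

\section{Equilibrium states which are Markov chains}\label{se:rigid}

In this section $\Phi$ is a potential and $\theta$ is a probability measure on $H$ with finite moments. We assume that the semigroup $\Gamma$ generated by $\supp\theta$ acts irreducibly on each $V_b$, and we let $G$ be its Zariski closure. Markov chains on $H$ are always of first order. Our goal is the following result.

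\begin{proposition}\label{pr:rigid}
If $\Phi$ has an equilibrium state which is a Markov chain, then $\Phi$ is bounded on $\Gamma$.
\end{proposition}

\subsection{Decomposition of the potential}
We follow \cite{BM18}. Discard the indices $j$ with $\beta_j=0$. Consider tuples $W=(W_j)$ in which $W_j$ is an irreducible subspace for $\pi_j(G^o)$. The group $G$ acts on such tuples through $G/G^o$. For $g\in G$ put
\[\Phi_W(g):=\prod_j\big\|\pi_j(g)|_{W_j}\big\|^{\beta_j},\qquad\Psi_W(g):=\max_{h\in G/G^o}\Phi_{hW}(g).\]
Since $\Phi_W(gh)\le\Phi_{hW}(g)\Phi_W(h)$, the function $\Psi_W$ is submultiplicative. By complete reducibility there is a finite set $\mathcal W$ of tuples such that
\begin{equation}\label{eq:max}
\max_{W\in\mathcal W}\Psi_W\le\Phi\le C\max_{W\in\mathcal W}\Psi_W\quad\text{on }G.
\end{equation}
For $g\in G^o$ let $\xi_W(g):=\prod_j|\det(\pi_j(g)|_{W_j})|^{\beta_j/\dim W_j}$. Lemma \ref{le:char} gives
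\begin{equation}\label{eq:det}
\prod_{h\in G/G^o}\xi_{hW}=1.
\end{equation}
As $\Phi_{hW}\geq\xi_{hW}$, we get $\Psi_W\geq1$ on $G^o$. Every element of $G$ has a power in $G^o$, so $\Psi_W\geq1$ on $G$.

\begin{lemma}\label{le:qm}
For each $W$ there are $L\geq1$ and $c>0$ such that, for all $a,b\in G$,
\[\sum_{l=1}^L\int\Psi_W(agb)\,d\theta^{*l}(g)\geq c\,\Psi_W(a)\Psi_W(b).\]
\end{lemma}

\begin{proof}
Choose $W',W''$ in the orbit of $W$ with $\Psi_W(a)=\Phi_{W'}(a)$ and $\Psi_W(b)=\Phi_{W''}(b)$, and put $U=bW''$. There are finitely many possibilities for $(W',W'',U)$, so we may regard this triple as fixed. Let $G'$ be a coset of $G^o$ which maps $U$ to $W'$. Let $a_j$ and $b_j$ be the maps $\pi_j(a)|_{W_j'}$ and $\pi_j(b)\colon W_j''\to U_j$, each divided by its norm. For $g\in G'$ we have
\[\Psi_W(agb)\geq\Psi_W(a)\Psi_W(b)\prod_j\|a_j\pi_j(g)b_j\|^{\beta_j}.\]

Now let $a_j,b_j$ be arbitrary maps of norm one between the same spaces. The set of $g\in G'$ with $a_j\pi_j(g)b_j\neq0$ is Zariski open, and it is nonempty because $U_j$ is irreducible. The intersection of these sets over $j$ therefore meets $\Gamma$. Hence
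\[\int_{G'}\prod_j\|a_j\pi_j(g)b_j\|^{\beta_j}\,d\theta^{*l}(g)>0\]
for some $l$. These integrals are continuous in $(a_j,b_j)_j$, which ranges over a compact set. So a finite sum of them is bounded below.
\end{proof}

\subsection{The Gibbs property}
For finite alphabets the next lemma is well known, see for example \cite[Theorem 5.5]{Fe11}. We check that the usual construction works here.

\begin{lemma}\label{le:gibbs}
Each $\Psi_W$ has a unique equilibrium state $\nu^W$. It is ergodic, and with $P_W:=P(\theta,\Psi_W)$ we have, uniformly in $r$,
\begin{equation}\label{eq:gibbs}
\frac{d\nu^W_r}{d\theta^{\otimes r}}(g_1,\ldots,g_r)\asymp e^{-rP_W}\Psi_W(g_1\cdots g_r)\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_W$ and $\mathcal Z_r=\int\Psi\,d\theta^{*r}$. Integrating Lemma \ref{le:qm} in $b$, and then splitting off the last $l$ factors, gives
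\[c\,\Psi(a)\mathcal Z_t\le\sum_{l=1}^L\int\Psi(ab)\,d\theta^{*(l+t)}(b)\le\Big(\sum_{l=1}^L\mathcal Z_l\Big)\int\Psi(ab)\,d\theta^{*t}(b).\]
The same argument works on the other side. With submultiplicativity we obtain
\begin{equation}\label{eq:sides}
\int\Psi(ab)\,d\theta^{*t}(b)\asymp\Psi(a)\mathcal Z_t\asymp\int\Psi(ba)\,d\theta^{*t}(b).
\end{equation}
Hence $\mathcal Z_{r+t}\asymp\mathcal Z_r\mathcal Z_t$, and so $\mathcal Z_r\asymp e^{rP_W}$.

Let $\omega_M$ have density $\Psi(g_1\cdots g_M)/\mathcal Z_M$ with respect to $\theta^{\otimes\N}$. By \eqref{eq:sides}, the law of any $r$ consecutive coordinates among the first $M$ satisfies \eqref{eq:gibbs}, with uniform constants. Let $\sigma$ denote the shift. The averages $M^{-1}\sum_{i<M}\sigma^i_*\omega_M$ are tight, and any limit point $\nu^W$ is stationary and satisfies \eqref{eq:gibbs}.

Let $Y$ depend on the first $r$ coordinates and $Y'$ on finitely many coordinates. Lemma \ref{le:qm} and \eqref{eq:gibbs} give $\sum_{l=1}^L\nu^W(Y\cap\sigma^{-i-l}Y')\geq c\,\nu^W(Y)\nu^W(Y')$ for all $i\geq r$. Therefore
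\[\liminf_{M\to\infty}\frac1M\sum_{i<M}\nu^W(Y\cap\sigma^{-i}Y')\geq\frac cL\,\nu^W(Y)\nu^W(Y').\]
This extends to all Borel sets by approximation, and ergodicity follows.

For a stationary $\nu$ with $k(\nu)<\infty$, the relative entropy of $\nu_r$ with respect to $\nu_r^W$ equals
\[k_r(\nu)-\int\log\Psi(g_1\cdots g_r)\,d\nu+rP_W+O(1).\]
Taking $\nu=\nu^W$, for which $k$ is finite by \eqref{eq:gibbs}, shows that $\nu^W$ is an equilibrium state. For any equilibrium state $\nu$ the expression is bounded in $r$, because $k_r\le rk$ and the integral is at least $r\Lambda(\Psi,\nu)$. Hence $\nu\ll\nu^W$, and $\nu=\nu^W$ by ergodicity.
\end{proof}

\subsection{From the Markov property to boundedness}

\begin{lemma}\label{le:markov}
If $\nu^W$ is a Markov chain, then $\Psi_W$ is bounded on $\Gamma$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_W$ and $\psi(g)=\lim_r\Psi(g^r)^{1/r}$. Then $1\le\psi\le\Psi$, and $\psi$ is invariant under conjugation in $G$. Fix $z\in\supp\theta$. The set $S=z\Gamma$ is a Zariski dense subsemigroup of $G$. We first show that $\psi$ is multiplicative on $S$.

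The density in \eqref{eq:gibbs} has the form $f(g_1)\prod_iq(g_i,g_{i+1})$ almost everywhere. Fix $l,l'\geq1$ and take variables
\[z_0,\ldots,z_{2r}\in H,\qquad u_1,\ldots,u_{2r}\in H^l,\qquad v_1,\ldots,v_{2r}\in H^{l'}.\]
Form the two strings
\[z_0\,w_1\,z_1\cdots w_{2r}\,z_{2r}\qquad\text{and}\qquad z_0\,w_1'\,z_1\cdots w_{2r}'\,z_{2r},\]
where each pair $(w_i,w_i')$ is either $(u_i,v_i)$ or $(v_i,u_i)$. The product of the densities of the two strings does not depend on these choices, and neither does their total length. By \eqref{eq:gibbs}, the product of the two values of $\Psi$ is therefore independent of the choices, up to a factor bounded uniformly in $r$. This holds for almost all values of the variables. By continuity it holds whenever all entries lie in $\supp\theta$.

Given $x=zu$ and $y=zv$ in $S$, set every $z_i$ equal to $z$, and let every $u_i$ have product $u$ and every $v_i$ have product $v$. Comparing the alternating choice with the constant one gives
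\[\Psi((xy)^rz)\,\Psi((yx)^rz)\asymp\Psi(x^{2r}z)\,\Psi(y^{2r}z).\]
Since $\Psi(gz)\asymp\Psi(g)$, taking $r$th roots yields $\psi(xy)\psi(yx)=\psi(x)^2\psi(y)^2$. As $xy$ and $yx$ are conjugate, $\psi(xy)=\psi(x)\psi(y)$.

We next compare the tuples in the orbit of $W$, in the manner of \cite[\S5.3.3]{MS}. For $x\in S^o:=S\cap G^o$ put $\psi_{hW}(x)=\lim_r\Phi_{hW}(x^r)^{1/r}$, so that $\psi(x)=\max_h\psi_{hW}(x)$. Let $M=[G:G^o]$, and choose $a_1,\ldots,a_M\in S$ such that the products $a_t\cdots a_1$ represent all cosets of $G^o$. For $y_r=x^ra_M\cdots x^ra_2\,x^ra_1$ we have
\[\psi(x)^{rM}\le\psi(y_r)\le\Psi(y_r)\le C\prod_{h\in G/G^o}\Phi_{hW}(x^r).\]
Hence $\psi(x)^M\le\prod_h\psi_{hW}(x)$, which forces $\psi_{hW}(x)=\psi(x)$ for every $h$.

Each $\psi_{hW}$ is thus multiplicative on $S^o$. By Gelfand's formula it is a product of powers of spectral radii, so Lemma \ref{le:mult} gives $\Phi_{hW}\asymp\xi_{hW}$ on $G^o$. In particular $\psi_{hW}=\xi_{hW}$. On $S^o$ the functions $\xi_{hW}$ therefore agree, and by \eqref{eq:det} they all equal $1$. So $\Psi$ is bounded on $S^o$. Finally, for every $g\in\Gamma$ we have $zga\in S^o$ for some $a$ in a fixed finite subset of $\Gamma$, and $\Psi(g)\le\Psi(z^{-1})\Psi(zga)\Psi(a^{-1})$.
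\end{proof}

\subsection{Proof of Proposition \ref{pr:rigid}}
Let $\nu$ be the given equilibrium state and put $P=P(\theta,\Phi)$. By the subadditive ergodic theorem and \eqref{eq:max}, the space splits into finitely many invariant sets, on each of which $\Phi$ has the same growth rate as one of the $\Psi_W$. Conditioning on these sets gives
\[\nu=\sum_Wc_W\mu^W,\qquad\Lambda(\Phi,\nu)=\sum_Wc_W\Lambda(\Psi_W,\mu^W).\]
Also $k(\nu)=\sum_Wc_Wk(\mu^W)$, because $k_r(\nu)$ and $\sum_Wc_Wk_r(\mu^W)$ differ by at most $\log\#\mathcal W$. Each $\mu^W$ satisfies $\Lambda(\Psi_W,\mu^W)-k(\mu^W)\le P_W\le P$, and the average of the left-hand sides is $P$. So whenever $c_W>0$ we have $P_W=P$ and $\mu^W=\nu^W$.

By \eqref{eq:gibbs} the measure $\nu_2$ is equivalent to $\theta\otimes\theta$. The chain $\nu$ thus has an almost everywhere positive transition density, and is ergodic. Hence $\nu=\nu^W$ for some $W$ with $P_W=P$. By Lemma \ref{le:markov} this $\Psi_W$ is bounded on $\Gamma$, so $P=0$.

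Now let $W\in\mathcal W$ be arbitrary. Since $1\le\Psi_W\le\Phi$, we have $P_W=0$, and $\theta^{\otimes\N}$ is an equilibrium state of $\Psi_W$. It is a Markov chain, so Lemma \ref{le:markov} shows that $\Psi_W$ is bounded on $\Gamma$. The proposition follows from \eqref{eq:max}.\qed

\section{Proof of Theorem \ref{th:tech}}\label{se:proof}

The first two subsections apply to any splitting of $\R^d$. We say that $\theta_l\to\theta$ \emph{with moments} if the convergence is weak and $\sup_l\int\|g\|^q\,d\theta_l<\infty$ for every $q$. We write $\Phi_l\to\Phi$ if the exponents of the potentials converge.

\subsection{Limits of nearly optimal Markov measures}

\begin{lemma}\label{le:cont}
If $\theta_l\to\theta$ with moments and $\Phi_l\to\Phi$, then $P(\theta_l,\Phi_l)\to P(\theta,\Phi)$.
\end{lemma}

\begin{proof}
For each $r$ we have $\int\Phi_l\,d\theta_l^{*r}\to\int\Phi\,d\theta^{*r}$. Since pressure is an infimum, $\limsup_lP(\theta_l,\Phi_l)\le P(\theta,\Phi)$.

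For the other direction we argue as in \cite{Mo16}. Let $\Phi'$ be obtained from $\Phi$ by decreasing each nonzero exponent to a smaller positive rational. Then $\Phi_l\geq\Phi'$ for large $l$. Moreover $\Phi'=\|\pi(\cdot)\|^t$ for some $t>0$ and some tensor product $\pi$ of the $\pi_j$, of dimension $M$ say. Morris's inequality \cite[Theorem 1.2]{Mo16}, applied to $\pi_*\theta_l^{*r}$, states that
\[\int\Phi'\,d\theta_l^{*rM}\le C_{M,t}\,e^{rP(\theta_l,\Phi')}\Big(\int\Phi'\,d\theta_l^{*r}\Big)^{M-1}.\]
Letting $l\to\infty$ and then $r\to\infty$ gives $\liminf_lP(\theta_l,\Phi_l)\geq P(\theta,\Phi')$. By H\"older's inequality the pressure is a finite convex function of the positive exponents, and so is continuous in them. We may therefore let $\Phi'\to\Phi$.
\end{proof}

The Markov property is usually destroyed both by taking factors and by taking weak limits. The next proposition shows that it survives for nearly optimal measures.

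\begin{proposition}\label{pr:limit}
Consider weighted systems whose laws $\theta_l$ converge to $\theta$ with moments, and potentials $\Phi_l\to\Phi$. Suppose that there are Markov measures $\mu_l$ of order one for these systems with $D(\mu_l)\to0$. Then $\Phi$ has an equilibrium state relative to $\theta$ which is a Markov chain.
\end{proposition}

\begin{proof}
Write $\Lambda_l=\Lambda(\Phi_l,\mu_l)$. Applying \eqref{eq:entropy} to $2\log\Phi_l$ with $r=1$ gives $2\Lambda_l-k(\mu_l)\le C$. On the other hand $\Lambda_l-k(\mu_l)\geq-D(\mu_l)$. Hence $k(\mu_l)$ is bounded. By the Markov property $k_r(\mu_l)=k_1(\mu_l)+(r-1)k(\mu_l)$. Along a subsequence we thus have
\[k(\mu_l)\to\kappa,\qquad k_r(\mu_l)\to a_r:=a_1+(r-1)\kappa.\]

Let $\nu^l$ be the image of $\mu_l$ in $H^\N$. Apply \eqref{eq:entropy} to $q\log\|g\|\,\mathbf 1_{\|g\|>R}$. If $R$ is large in terms of $q$, this gives
\[\int_{\|g\|>R}\log\|g\|\,d\nu_1^l\le\frac{k_1(\mu_l)+\log2}{q}\qquad\text{for all }l.\]
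So $\log\|g_1\|$ is uniformly integrable, and along a further subsequence $\nu^l$ converges weakly to a stationary measure $\nu$. For each $r$ the integrals of $\log\Phi_l(g_1\cdots g_r)$ converge, and hence $\Lambda(\Phi,\nu)\geq\limsup_l\Lambda_l$. Monotonicity and lower semicontinuity of relative entropy give $k_r(\nu)\le a_r$, so $k(\nu)\le\kappa$. By Lemma \ref{le:cont},
\[P(\theta,\Phi)\geq\Lambda(\Phi,\nu)-k(\nu)\geq\Lambda(\Phi,\nu)-\kappa\geq\lim_l\big(P(\theta_l,\Phi_l)-D(\mu_l)\big)=P(\theta,\Phi).\]
Thus $\nu$ is an equilibrium state and $k(\nu)=\kappa$.

Put $b_r=a_r-k_r(\nu)$. Then $b_r\geq0$ and $b_r/r\to0$. Mutual information is itself a relative entropy, so the same monotonicity and semicontinuity give
\[k_{r+t}(\nu)-k_r(\nu)-k_t(\nu)\le a_{r+t}-a_r-a_t.\]
That is, $(b_r)$ is superadditive. It follows that $b_r=0$ for all $r$, and so $k_r(\nu)$ is affine in $r\geq1$. The conditional mutual information of $g_{r+1}$ and $(g_1,\ldots,g_{r-1})$ given $g_r$ equals
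\[\big(k_{r+1}(\nu)-k_r(\nu)\big)-\big(k_2(\nu)-k_1(\nu)\big)=0.\]
Hence $\nu$ is a Markov chain.
\end{proof}

\subsection{Grouping symbols into blocks}\label{ss:block}
The products of a fixed length $n$ may form a reducible set, so we use the two lengths $n$ and $n+1$. Take a weighted system with law $\theta$, a potential $\Phi$ with pressure $P$, and $n\geq1$. Put
\[a:=(1+e^{-P})^{-1},\qquad P^{[n]}:=\log(2a)+nP.\]
The \emph{block system} has alphabet $E^n\cup E^{n+1}$, matrices $g_\iii$, and weights $\frac12e^{P^{[n]}-|\iii|P}p_\iii$. Its law is
\[\theta^{[n]}=a\theta^{*n}+(1-a)\theta^{*(n+1)}.\]
Let $L_r$ be a sum of $r$ independent random variables, each uniform on $\{n,n+1\}$. Then
\begin{equation}\label{eq:mix}
e^{-rP^{[n]}}(\theta^{[n]})^{*r}=\mathbb E\big[e^{-L_rP}\theta^{*L_r}\big],
\end{equation}
and consequently $P(\theta^{[n]},\Phi)=P^{[n]}$.

Let $\mu$ be a Markov measure of order at most $n$ on $E^\N$. Give each sequence of blocks $(\iii_1,\ldots,\iii_r)$ the mass $2^{-r}\mu([\iii_1\cdots\iii_r])$. This defines a stationary Markov measure $\mu^{[n]}$ of order one for the block system. Averaging over the block lengths gives
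\[k(\mu^{[n]})=(n+\tfrac12)(k(\mu)+P)-P^{[n]},\qquad\Lambda(\Phi,\mu^{[n]})=(n+\tfrac12)\Lambda(\Phi,\mu).\]
Therefore
\begin{equation}\label{eq:scale}
D(\mu^{[n]})=(n+\tfrac12)D(\mu).
\end{equation}

\subsection{The scaling limit}\label{ss:limit}
We now assume the hypotheses of Theorem \ref{th:tech}. By Lemma \ref{le:normal}, after enlarging $\Theta$ we may restrict attention to normalised laws. Take a sequence of weighted systems with such laws $\theta_l$, potentials $\Phi_l$ with exponents in $\mathcal B$, and integers $n_l$ satisfying
\[1\le n_l\eps_l^2\le C,\qquad\text{where }\eps_l=\eps(\theta_l).\]
By \eqref{eq:mom} the moments of $\theta_l^{*n_l}$ are bounded. Pass to a subsequence along which $\theta_l\to\theta_\infty\in\Theta$, $\theta_l^{*n_l}\to\tilde\theta$ and $\Phi_l\to\Phi=\Phi_\beta$, and along which the numbers $a$ of \S\ref{ss:block} converge. Their limit $a$ lies in $(0,1)$, since the pressures are bounded. Then
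\[\theta_l^{[n_l]}\to\theta':=a\tilde\theta+(1-a)\,\tilde\theta*\theta_\infty\quad\text{with moments.}\]

The group generated by $\supp\theta'$ contains $\supp\theta_\infty$, so $\supp\theta'$ is irreducible. The identity in \eqref{eq:mom} passes to the limit and gives $\int\|g\|_2^2\,d\theta'^{*r}\geq de^r$. So the semigroup generated by $\supp\theta'$ is unbounded, and by \eqref{eq:concave} the potential $\Phi$ is unbounded on it.

\subsection{Proof of parts (i) and (ii)}
The Bernoulli measure $p^{\otimes\N}$ has $k=0$ and $\Lambda\geq0$. Its defect is thus at most $P(\theta,\Phi_\beta)$, which is at most $C\eps^2$ by \eqref{eq:mom}. This proves (i).

Suppose that (ii) fails. Then there are weighted systems with $\eps_l>0$, and Markov measures $\mu_l$ of orders $m_l\le\tau\eps_l^{-2}$, such that $D(\mu_l)/\eps_l^2\to0$. Apply \S\ref{ss:limit} with $n_l=\max\{m_l,\lceil\eps_l^{-2}\rceil\}$. By \eqref{eq:scale} the defects of the measures $\mu_l^{[n_l]}$ tend to zero. By Proposition \ref{pr:limit}, $\Phi$ has an equilibrium state relative to $\theta'$ which is a Markov chain. By Proposition \ref{pr:rigid}, $\Phi$ is then bounded on the semigroup generated by $\supp\theta'$. This contradicts \S\ref{ss:limit}.

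\subsection{Proof of part (iii)}
We need a weak form of the avalanche principle of Goldstein and Schlag \cite{GS01}.

\begin{lemma}\label{le:aval}
Let $0<c\le1$, and let $x_1,\ldots,x_t$ be invertible matrices such that $\|x_ix_{i+1}\|\geq c\|x_i\|\|x_{i+1}\|$ and $\sigma_2(x_i)\le\frac18c^2\sigma_1(x_i)$ for all $i$. Then $\|x_1\cdots x_t\|\geq(c/2)^t\prod_i\|x_i\|$.
\end{lemma}

\begin{proof}
Normalise so that $\|x_i\|=1$, and let $u_i,v_i$ be top singular unit vectors, with $x_iv_i=u_i$. The hypotheses give $|\langle v_i,u_{i+1}\rangle|\geq c-c^2/4$. Suppose that a unit vector $w$ has $|\langle v_{i+1},w\rangle|\geq c/2$. Then $x_{i+1}w$ has length at least $c/2$ and makes an angle at most $c/4$ with $\pm u_{i+1}$. Its direction $w'$ therefore satisfies $|\langle v_i,w'\rangle|\geq c/2$. The result follows by induction, starting from $w=v_t$.
\end{proof}

Suppose that (iii) fails. Then there are $\eta_0>0$, weighted systems, and integers $m_l$ such that $m_l\eps_l^2\to\infty$ and $D_{m_l}>\eta_0\eps_l^2$. Apply \S\ref{ss:limit} with $n_l=\lceil\eps_l^{-2}\rceil$. Put $P_l=P(\theta_l,\Phi_l)$ and $P'=P(\theta',\Phi)$, and fix a small $\eta>0$. We shall construct Markov measures of order $O(\eps_l^{-2})$ with defect at most $C\eta\eps_l^2$, where $C$ depends only on $\mathcal B$. For small $\eta$ this is a contradiction.

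\subsubsection{An open set of well-aligned products}
This step uses the recurrence argument of Feng and Shmerkin \cite{FS14}. Apply \S\ref{se:rigid} to $\theta'$. By \eqref{eq:max} there is $W$ with $P_W=P'$. The measure $\nu=\nu^W$ is ergodic, and $\nu_r$ has density at most $Ce^{-rP'}\Phi(g_1\cdots g_r)$. For $0\le j\le d$ let $\Lambda_j$ be the growth rate of $\|(g_1\cdots g_r)^{\wedge j}\|$ under $\nu$, and put $\Lambda=\sum_j\beta_j\Lambda_j$. The sequence $(\Lambda_j)$ is concave. Let $J$ be the set of $j\in\{1,\ldots,d-1\}$ with $2\Lambda_j>\Lambda_{j-1}+\Lambda_{j+1}$.

For $j\in J$ the top Lyapunov exponent on $\wedge^j\R^d$ is simple. On the natural extension of $\nu$, Oseledets' theorem provides a random projection onto the top line along the sum of the other Oseledets spaces. Choose a point $(Q_j)_{j\in J}$ in the support of the joint law of these projections. A projection of rank one has positive entries in a suitable basis. Let $\mathcal N_j$ be a bounded open neighbourhood of $Q_j/\|Q_j\|$ whose closure consists of matrices positive in that basis. By the standard estimates for positive matrices there are $c_0>0$ and $\gamma\in(0,1)$ such that
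\begin{equation}\label{eq:positive}
\|xy\|\geq c_0\|x\|\|y\|,\qquad\sigma_2(x)\le c_0^{-1}\gamma^t\sigma_1(x)
\end{equation}
whenever $x$ and $y$ are products of elements of $\mathcal N_j$ and $x$ has $t$ factors. Define an open set
\[U_r:=\Big\{h\in\SL_d^\pm\colon\ \|h^{\wedge j}\|>e^{r(\Lambda_j-\eta)}\text{ and }\frac{h^{\wedge j}}{\|h^{\wedge j}\|}\in\pm\mathcal N_j\text{ for all }j\in J\Big\}.\]

Let $\Omega$ be the event that all the Oseledets projections are sufficiently close to the $Q_j$. It has positive probability, so $\limsup_r\nu(\Omega\cap\sigma^{-r}\Omega)>0$. On this intersection, outside a set whose probability tends to zero, $(g_1\cdots g_r)^{\wedge j}$ is exponentially smaller on the complementary space than on the top line. After normalisation it is then close to $\pm Q_j/\|Q_j\|$. So for infinitely many $r$, with probability bounded below, the product $g_1\cdots g_r$ lies in $U_r$ and satisfies $\Phi(g_1\cdots g_r)\le e^{r(\Lambda+\eta)}$. By the bound on the density of $\nu_r$, we can fix $r$ such that
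\[e^{-rP'}\theta'^{*r}(U_r)>e^{-r(\Lambda+2\eta)}\qquad\text{and}\qquad c_0\geq e^{-r\eta}.\]

\subsubsection{Returning to the original alphabet}
Since $U_r$ is open, Lemma \ref{le:cont} and \eqref{eq:mix} show that for each large $l$ there is a length $L\in[rn_l,r(n_l+1)]$ with
\[\theta_l^{*L}(U_r)\geq e^{LP_l-r(\Lambda+2\eta)}\geq e^{-r(\Lambda+2\eta)}.\]
Under $p^{\otimes L}$, the quantities $\|g_\jjj\|_2^2$ form a submartingale as $\jjj$ runs through the suffixes of a word. By Doob's inequality, the probability that some suffix has $\|g_\jjj\|>R$ is at most $de^{L\eps_l^2}/R^2$. Here $L\eps_l^2$ is bounded in $l$. We can therefore choose $R$, independent of $l$, with the following property. The set $\mathcal C$ of words $\iii$ of length $L$ with $g_\iii\in U_r$, all of whose suffixes have norm at most $R$, satisfies
\[p^{\otimes L}(\mathcal C)\geq e^{LP_l-r(\Lambda+3\eta)}.\]
The matrices of all prefixes and suffixes of words in $\mathcal C$ lie in a compact subset of $\SL_d^\pm$ which does not depend on $l$.

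Concatenate independent words, each with law $p^{\otimes L}$ conditioned on $\mathcal C$, and average over the first $L$ shifts. The resulting invariant measure has $k=-L^{-1}\log p^{\otimes L}(\mathcal C)$. For an integer $M$ to be chosen, let $\mu$ be the Markov measure of order $2ML$ which agrees with it on cylinders of length $2ML+1$. Passing to $\mu$ does not decrease entropy, so \eqref{eq:kh} gives
\begin{equation}\label{eq:cost}
P_l+k(\mu)\le r(\Lambda+3\eta)/L.
\end{equation}

\subsubsection{The Lyapunov exponents of $\mu$}
Cut a sequence in the support of $\mu$ into words of length $ML$. Any two consecutive words occur together inside a concatenation of elements of $\mathcal C$, and each of the two contains at least $M-1$ complete elements. Fix $j\in J$, and let $x_1,x_2,\ldots$ be the $j$th exterior powers of the matrices of these words. By \eqref{eq:positive} and the bound on prefixes and suffixes, there is $c_1\in(0,1)$, independent of $l$ and $M$, such that
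\[\|x_ix_{i+1}\|\geq c_1\|x_i\|\|x_{i+1}\|,\qquad\frac{\sigma_2(x_i)}{\sigma_1(x_i)}\le\frac{\gamma^M}{c_1},\qquad\|x_i\|\geq c_1e^{Mr(\Lambda_j-2\eta)}.\]
Choose $M$ large, independently of $l$. Lemma \ref{le:aval} then shows that the growth rate of the $j$th exterior power under $\mu$ is at least $r(\Lambda_j-3\eta)/L$.

These growth rates are concave in $j$ and vanish at $0$ and $d$, while $\Lambda_j$ is affine between consecutive elements of $J\cup\{0,d\}$. So the same bound holds for every $j$. For large $l$ we obtain $\Lambda(\Phi_l,\mu)\geq r(\Lambda-C\eta)/L$, with $C$ depending only on $\mathcal B$. Together with \eqref{eq:cost} this gives
\[D(\mu)\le C\eta\,r/L\le C\eta/n_l\le C\eta\eps_l^2.\]
The order of $\mu$ is $2ML=O(\eps_l^{-2})$, as required. This completes the proof of Theorem \ref{th:tech}.\qed

\section{Proof of Theorem \ref{th:red}}\label{se:red}

The Lyapunov exponents of a block triangular cocycle are those of its diagonal blocks, so we may assume that $\A$ is block diagonal. Call $\mathbf s=(s_b)$ \emph{admissible} if $0\le s_b\le d_b$ and $\sum_bs_b=s$. For such $\mathbf s$ put $w_i=\prod_b|\det A_i^{(b)}|^{s_b/d_b}$. Then
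\begin{equation}\label{eq:blocks}
w_\iii\le\varphi^{\mathbf s}(A_\iii):=\prod_b\varphi^{s_b}\big(A_\iii^{(b)}\big)\le\varphi^s(A_\iii).
\end{equation}
Moreover $\varphi^s$ is the maximum of $\varphi^{\mathbf s}$ over the finitely many admissible vectors with at most one non-integer entry. Let $\Lambda^{\mathbf s}(\mu)$ denote the mean growth rate of $\varphi^{\mathbf s}$ under $\mu$.

We claim the following. Suppose that $\mu$ is Markov of order $n\geq1$ and $h(\mu)+\Lambda^{\mathbf s}(\mu)\geq0$. Then $\sum_iw_i=1$, the measure $\mu$ is Bernoulli with weights $w_i$, and each block with $0<s_b<d_b$ is conformal.

To prove this, put $R=\sum_iw_i$ and $p_i=w_i/R$. Let $g_i\in H$ be obtained from $A_i$ by normalising the determinant of each block. Then $\varphi^{\mathbf s}(A_\iii)=R^{|\iii|}p_\iii\Phi(g_\iii)$, where $\Phi=\varphi^{\mathbf s}|_H$ is a potential. Let $P$ be its pressure. By \eqref{eq:blocks} we have $\log R+P\le0$, and so
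\[D(\mu)=\log R+P-h(\mu)-\Lambda^{\mathbf s}(\mu)\le0.\]
Hence $D(\mu)=0$ and $\log R+P=0$. By \eqref{eq:scale}, Proposition \ref{pr:limit} applies to the constant sequence given by the block system and $\mu^{[n]}$. The support of $\theta^{[n]}$ generates the same group as the $g_i$, so it acts irreducibly on each block. By Proposition \ref{pr:rigid}, $\Phi$ is bounded on the semigroup generated by this support. Every sufficiently long word is a concatenation of words of lengths $n$ and $n+1$, so $\Phi(g_\iii)$ is bounded over all words. Thus $P=\Lambda(\Phi,\mu)=0$. It follows that $R=1$ and $k(\mu)=0$, and so $\mu=p^{\otimes\N}$. Conformality follows from \eqref{eq:concave}, applied in each block with $0<s_b<d_b$ and $d_b\geq2$. This proves the claim.

Suppose that \eqref{eq:moran} holds. By \eqref{eq:blocks} the Bernoulli measure with weights $w_i$ satisfies $h+\Lambda^s\geq h+\Lambda^{\mathbf s}\geq0$. So it has Lyapunov dimension $s$, and the claim gives the conformality of the relevant blocks.

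Conversely, suppose that a Markov measure has Lyapunov dimension $s$. Its finitely many ergodic components are Markov, and they also have Lyapunov dimension $s$, because $h+\Lambda^s$ is affine and non-positive. For ergodic $\mu$ the subadditive ergodic theorem gives $\Lambda^s(\mu)=\Lambda^{\mathbf s}(\mu)$ for some admissible $\mathbf s$. The claim now completes the proof.\qed

\section{Proof of Theorem \ref{th:hidden}}\label{se:hidden}

Suppose that $\A$ is contracting and Zariski dense, with $s=\dimaff\A<d$. Then exactly one invariant measure $\mu_\A$ has Lyapunov dimension $s$. It is ergodic and satisfies
\begin{equation}\label{eq:kaen}
\mu_\A([\iii])\asymp\varphi^s(A_\iii),
\end{equation}
see \cite{KM18,BM18}.

\subsection{Non-integer dimension}
Write $s=k+t$ with $k$ an integer and $0<t<1$. Suppose for a contradiction that $\mu_\A$ is hidden Markov. Then there are real square matrices $M_i$ and vectors $u,v$ such that $\mu_\A([\iii])=u^\top M_\iii v$ for all words, see for example \cite{BP11}. Take such a representation of least dimension. The vectors $M_\kkk v$ then span the space, and the covectors $u^\top M_\jjj$ span its dual. So for a suitable finite set $F_0$ of words,
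\[\|M_\iii\|\asymp\max_{\jjj,\kkk\in F_0}\mu_\A([\jjj\iii\kkk])\asymp\varphi^s(A_\iii).\]
Applying this to the powers of $\iii$ gives
\begin{equation}\label{eq:radii}
\rho(M_\iii)=\rho\big(A_\iii^{\wedge k}\big)^{1-t}\rho\big(A_\iii^{\wedge(k+1)}\big)^t>0.
\end{equation}

Choose a nonempty word $\kkk$ for which $M_\kkk$ has least rank, and let $V\neq\{0\}$ be its image. Each $M_{\kkk\iii}$ has image in $V$, and it maps $V$ onto $V$ by minimality of the rank. Its restriction to $V$ is thus invertible and has the same spectral radius. Let $\bar M_{\kkk\iii}$ be the block diagonal part of this restriction, with respect to a composition series for the semigroup of all these restrictions. The semigroup
\[S=\{A_{\kkk\iii}\oplus\bar M_{\kkk\iii}\colon\iii\text{ a word}\}\]
acts completely reducibly on $\R^d\oplus V$. Its Zariski closure $G$ is reductive, and $G^o$ has Zariski dense image in $\GL_d(\R)$.

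Let $\omega_j$ be the highest weight of $G^o$ on $\wedge^j\R^d$, and put $\omega=(1-t)\omega_k+t\omega_{k+1}$. Let $\chi_1,\ldots,\chi_q$ be the highest weights of the irreducible summands of $V$. By \eqref{eq:weight} and \eqref{eq:radii} we have $\max_i\chi_i=\omega$ on $\lambda(S\cap G^o)$. The cone of Theorem \ref{th:benoist}(ii) is therefore contained in the union of the subspaces $\ker(\chi_i-\omega)$. Being convex, it lies in one of them. By Theorem \ref{th:benoist}(i), $\chi_i=\omega$ on $\fa_S$ for this $i$.

The semisimple algebra $[\fg,\fg]$ has an ideal which projects isomorphically onto $\mathfrak{sl}_d(\R)$. In a suitable basis of $\R^d$, this ideal meets $\fa_S$ in the traceless diagonal matrices, with their usual Weyl chamber. Let $j=\max\{k,1\}$, and let $Y$ be the diagonal element with entries $1$ and $-1$ in positions $j$ and $j+1$, and zeros elsewhere. Then $\omega(Y)=1-t$ if $k\geq1$, and $\omega(Y)=t$ if $k=0$. But $Y$ is the neutral element of an $\mathfrak{sl}_2$-triple, so its eigenvalues on $V$ are integers. Since $\chi_i(Y)$ is one of them, we have a contradiction.

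Now let $m$ satisfy \eqref{eq:words}. Then $m=\Pi_*\mu'$, where $\mu'$ is the law of an infinite concatenation of independent words with law $q$. The current word and the position within it form an irreducible finite Markov chain. Reading off the current symbol from its stationary version gives an ergodic hidden Markov measure $\mu$. Conditioning on starting in the first position gives $\mu'$, so $\mu'\ll\mu$. Hence $\dim m\le\dimlyap\mu<s$, which proves (i).

\subsection{An example of dimension one}
The example is based on Euler's rule for continuants. Let $a=(\sqrt2-1)/3$, so that $6a+9a^2=1$, and put
\[A_i=a\begin{pmatrix}i&1\\1&0\end{pmatrix},\qquad i=1,2,3.\]
Each $A_i$ has real eigenvalues of distinct moduli, and no two of the matrices share an eigenvector. So the Zariski closure of the semigroup contains $\SL_2(\R)$. Since $|\det A_i|\neq1$, it is $\GL_2(\R)$. Let $F$ consist of all words of length one or two, with weights $q_i=ai$ and $q_{ij}=a^2$. These weights sum to $1$.

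Let $f(\iii)$ be the upper left entry of $A_\iii$, with $f(\varnothing)=1$. Then $f(i)=q_i$ and
\[f(\iii\,ij)=q_jf(\iii\,i)+q_{ij}f(\iii).\]
So $f(\iii)$ is the probability that the random concatenation begins with $\iii$ and that one of the concatenated words ends exactly there. The only other way to begin with $\iii$ is for its last symbol to start a word of length two. Hence
\[\mu'([\iii\,i])=f(\iii\,i)+3a^2f(\iii)=(A_{\iii i})_{11}+3a(A_{\iii i})_{12}.\]
In each $A_i$ the first row dominates the second and the first column dominates the second. The upper left entry of every product is therefore its largest, and $\mu'([\iii])\asymp\|A_\iii\|$. Summing over words of a given length shows that $\dimaff\A=1$. By \eqref{eq:kaen} the measures $\mu'$ and $\mu_\A$ are equivalent.

We have $\max_i\|A_i\|=a(3+\sqrt{13})/2<0.46$. By \cite{JPS07}, the measure $\Pi_*\mu_\A$ therefore has dimension $1$ for almost every choice of translations. For such translations
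\[1=\dim m\le\dimh Z\le\dimaff\A=1.\]
Finally, since $0.46<2\sqrt3-3$, three disjoint closed discs of radius $0.46$ fit inside the open unit disc. So the sets $T_iZ$ are pairwise disjoint for a nonempty open set of translations. This proves (ii).\qed

\end{document}
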